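\documentclass[11pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[left=2.9cm,right=2.9cm,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathrm{A}}
\newcommand{\dup}{\mathrm{d}}
\newcommand{\dw}{\,\mathrm{d}\omega}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spec}[1]{\langle#1\rangle}
\newcommand{\Alt}{{\wedge^2}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\Part}{\mathscr{P}}
\newcommand{\Ri}{R^{\ast}}
\newcommand{\DeltaS}{\Delta_{\mathrm{S}}}
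\newcommand{\ebin}{\genfrac\langle\rangle{0pt}{}}

\begin{document}

\title[Elliptic Selberg integrals via the Dixon transformation]
{Elliptic $\A_n$ Selberg integrals via the Dixon transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the elliptic $\A_n$ Selberg integral of Albion, Rains
and Warnaar. Its only ingredient is the elliptic Dixon transformation, which we
use to remove one integration variable from every vertex of the Dynkin diagram.
The same induction proves the elliptic $\A_n$ AFLT integral for arbitrary
bipartitions. Neither proof uses the elliptic interpolation kernel.
\end{abstract}

\maketitle

\section{Introduction}

The Selberg integral \cite{Selberg44}
\[
\int_{[0,1]^k}\prod_{i=1}^k x_i^{\alpha-1}(1-x_i)^{\beta-1}
\prod_{i<j}\abs{x_i-x_j}^{2\gamma}\,\dup x
\]
has been evaluated in many ways, see \cite{FW08}. One of the quickest is
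Anderson's \cite{Anderson91}. He writes the product over $i<j$ in terms of a
$(k-1)$-fold Dixon integral and reverses the order of integration, which lowers
$k$ by one. Gustafson \cite{Gustafson90} proved a $q$-analogue by a similar
argument, and van Diejen and Spiridonov \cite{vDS01} used it to reduce the
elliptic Selberg integral to an elliptic Dixon integral, later proved by Rains
\cite{Rains10}. In another direction, Tarasov and Varchenko \cite{TV03} (for
$n=2$) and Warnaar \cite{Warnaar09} attached a Selberg integral to the root
system $\A_n$. The common generalisation of the elliptic and $\A_n$ integrals
was found by Albion, Rains and Warnaar \cite{ARW23}. Our aim is to show that it
too yields to Anderson's method.

To state their result, let $0<\abs{p},\abs{q}<1$, put
$(x;p,q)_\infty:=\prod_{i,j\geq0}(1-p^iq^jx)$, and let
\[
\Gamma(x):=\frac{(pq/x;p,q)_\infty}{(x;p,q)_\infty}
\]
be the elliptic gamma function. An \emph{alphabet} is a finite multiset in
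$\mathbb{C}^\ast$. For alphabets $A=\{a_i\}$ and $B=\{b_j\}$ we write
\[
AB:=\{a_ib_j\},\qquad A/B:=\{a_i/b_j\},\qquad
\Alt A:=\{a_ia_j\}_{i<j},\qquad \Pi(A):=\prod_i a_i.
\]
Everything to the right of a solidus belongs to the denominator. The symbol
$\Gamma(A,B,\dots)$ denotes the product of $\Gamma$ over all letters of
$A,B,\dots$, and likewise for $(A,B,\dots;p,q)_\infty$. Given variables
$z=(z_1,\dots,z_k)$, the corresponding capital letter denotes the alphabet
$Z:=\{z_1^{\pm},\dots,z_k^{\pm}\}$ of the $z_i$ and their reciprocals, and
\[
\dup\omega(z):=\frac{(p;p)_\infty^k(q;q)_\infty^k}{2^kk!(2\pi\mathrm{i})^k}
\prod_{1\leq i<j\leq k}\frac{1}{\Gamma(z_i^{\pm}z_j^{\pm})}
\prod_{i=1}^k\frac{1}{\Gamma(z_i^{\pm2})}\,\frac{\dup z_i}{z_i},
\]
where $(p;p)_\infty:=\prod_{i\geq1}(1-p^i)$. This form is holomorphic on
$(\mathbb{C}^\ast)^k$.

Let $\abs{pq}<\abs{t}<1$ and fix a branch of $c:=(pq/t)^{1/2}$. The vertices
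and edges of the Dynkin diagram carry the weights
\[
V(z):=\Gamma(t\Alt Z)=\Gamma(t)^k\prod_{i<j}\Gamma(tz_i^{\pm}z_j^{\pm}),
\qquad E_A(z,w):=\Gamma(ctZ/A,\,cZW,\,AW).
\]
For $1\leq r\leq n$ let $z^{(r)}$ be a $k_r$-tuple of variables, with alphabet
$Z_r$. Given $t_1,\dots,t_{2n+4}\in\mathbb{C}^\ast$, put
\[
A_r:=c^{r-n}\{t_{2r-1},t_{2r}\},\qquad U:=\{t_{2n+1},\dots,t_{2n+4}\}.
\]
In this notation the elliptic $\A_n$ Selberg density of \cite{ARW23} is
\begin{equation}\label{Eq_density}
\DeltaS:=\Gamma(A_1Z_1,UZ_n)\prod_{r=2}^nE_{A_r}\big(z^{(r-1)},z^{(r)}\big)
\prod_{r=1}^nV\big(z^{(r)}\big)\dw\big(z^{(r)}\big).
\end{equation}
It is integrated over $C_1^{k_1}\times\dots\times C_n^{k_n}$. Here
$C_r=C_r^{-1}$ is a positively oriented Jordan curve around $0$ which encloses
the multiples by $p^iq^j$ ($i,j\geq0$) of $A_r$, of $ct/A_{r+1}$ (to be read as
$U$ if $r=n$), of $tC_r$, and of $cC_s$ for each neighbour $s$ of $r$.

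\begin{theorem}[{\cite[Theorem 1.1]{ARW23}}]\label{Thm_Selberg}
Let $0=k_0\leq k_1\leq\dots\leq k_n$ and $d_r:=k_r-k_{r-1}$, and assume that
\begin{equation}\label{Eq_balancing}
t^{d_r+k_n-2}t_{2r-1}t_{2r}\Pi(U)=pq\qquad(1\leq r\leq n).
\end{equation}
Then
\begin{align*}
\int\DeltaS&=\prod_{r=1}^n\prod_{i=1}^{d_r}
\Gamma(t^i,t^{i-1}c^{2r-2n}t_{2r-1}t_{2r})
\prod_{2n+1\leq r<s\leq2n+4}\,\prod_{i=1}^{k_n}\Gamma(t^{i-1}t_rt_s)\\
&\quad\times\prod_{r=1}^n\prod_{i=1}^{d_r}\bigg(
\prod_{s=2r+1}^{2n}\Gamma(t^it_{2r-1}/t_s,t^it_{2r}/t_s)
\prod_{s=2n+1}^{2n+4}\Gamma(t^{i-1}t_{2r-1}t_s,t^{i-1}t_{2r}t_s)\bigg).
\end{align*}
\end{theorem}

The most general result of \cite{ARW23}, restated below as
Theorem~\ref{Thm_AFLT}, has two elliptic interpolation functions in the
integrand. Both theorems are proved there by integrating out one vertex at a
time. The intermediate integrands then involve Rains' interpolation kernel
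\cite{Rains18}, and the proof rests on the theory of that kernel, notably on a
form of its braid relation.

We instead pass from $(k_1,\dots,k_n)$ to $(k_1-1,\dots,k_n-1)$. This takes
$n+1$ applications of the elliptic Dixon transformation, and every intermediate
integrand is a product of gamma functions. Nothing else is needed for
Theorem~\ref{Thm_Selberg}. For Theorem~\ref{Thm_AFLT} only the first and last
applications change. We derive their new forms from the Dixon transformation
and the standard algebraic properties of the interpolation functions.

The pattern of the induction is due to Fateev and Litvinov
\cite[Appendix A]{FL07}, who used it for the $\mathfrak{sl}_n$ Coulomb integral
over the complex plane. At the elliptic level, essentially the same use of the
Dixon transformation as in \eqref{Eq_exchange} below occurs in van de Bult's
proof of \cite[Theorem 3.1]{vdBult09}. In gauge theory such manipulations are
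known as sequential deconfinement \cite{BHPS22}. They have been applied to
other symplectic quivers \cite{BCPS24} and to the braid relation itself
\cite{BCPPR24}. What we add is that the induction closes on the
density \eqref{Eq_density}, that it carries both interpolation functions along,
and that the required contours exist.

Section~\ref{Sec_prelim} deals with contours and recalls the Dixon
transformation, and Section~\ref{Sec_proof} proves Theorem~\ref{Thm_Selberg}.
In Section~\ref{Sec_interp} we compute two Dixon averages of interpolation
functions. These are used in Section~\ref{Sec_AFLT} to prove the AFLT
generalisation.

\section{Elliptic preliminaries}\label{Sec_prelim}

Fix $h:=t^{1/2}$, so that $pq=c^2h^2$. The reflection formula
$\Gamma(x)\Gamma(pq/x)=1$ gives
\begin{equation}\label{Eq_cancel}
\Gamma(aZ,pqZ/a)=\Gamma(chZW)=V(z)\,\Gamma(c^2\Alt Z)=1.
\end{equation}

\subsection{Contours}

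The balancing conditions do not in general allow the unit circle as a contour,
so changes in the order of integration need some care. Each of our integrands
depends on several tuples $z,w,\dots$ of nonzero variables. It is a holomorphic
function divided by finitely many factors of the form
\[
(aZ;p,q)_\infty,\qquad(eZW;p,q)_\infty,\qquad(e\Alt Z;p,q)_\infty,
\qquad\text{where }\abs{e}<1.
\]
We record these in a graph with vertices $z,w,\dots$ as, respectively, a
\emph{parameter} $a$ at $z$, an edge of weight $e$, and a loop of weight $e$.

A \emph{contour} is the oriented smooth boundary of a bounded open set
$D\ni0$, not necessarily connected, such that $x\mapsto1/x$ maps $D$ onto the
complement of $\overline{D}$. A system of contours $\partial D_z$, one for each
vertex, is \emph{admissible} if
\[
ap^iq^j\in D_z\quad\text{and}\quad ep^iq^j\overline{D}_w\subset D_z
\qquad(i,j\geq0)
\]
for every parameter $a$ at $z$ and every edge or loop of weight $e$ joining $z$
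and $w$. The condition $e\overline{D}_w\subset D_z$ says that $exy\neq1$ on
$\overline{D}_w\times\overline{D}_z$, so it is symmetric in $z$ and $w$. The
curves in Theorem~\ref{Thm_Selberg} form an admissible system. A
\emph{resonance} is a relation
\[
aa'e_1\cdots e_mp^iq^j=1\qquad(i,j,m\geq0),
\]
where $a,a'$ are parameters, possibly equal, at the two ends of a walk with
weights $e_1,\dots,e_m$. The next lemma is in the spirit of
\cite[Section 10]{Rains10}.

\begin{lemma}\label{Lem_contours}
\textup{(i)} All admissible systems give the same integral.

\textup{(ii)} An admissible system exists if there is no resonance and no
product $ae_1\cdots e_mp^iq^j$ has modulus one.
\end{lemma}

\begin{proof}
(i) Allow each variable $z_i$ its own contour $\partial D_i$. Allow any
integrand holomorphic off hypersurfaces $z_i^{\pm}=a$ and
$z_i^{\pm}z_j^{\pm}=e$ ($i\neq j$, $\abs{e}<1$), where $a\in D_i$ and
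$e\overline{D}_j\subset D_i$, and the $a$'s and $e$'s accumulate only at $0$.
The contour of $z_1$ separates the points $a$ and $ez_j^{\pm}$ from their
reciprocals, and any contour that does so gives the same integral over $z_1$.
The result is a function of the other variables whose new singularities lie on
$z_j^{\pm}=ae$, $z_j^{\pm}z_l^{\pm}=ee'$ and $z_j^{\pm2}=ee'$. Every system
that was admissible remains so. This is clear for the first two kinds. For the
third, if $x^2=ee'$ and $x\notin D_j$, then $1/x\in\overline{D}_j$ and hence
$x=ee'/x\in D_j$, a contradiction. Now use induction on the number of
variables.

(ii) Let $\Sigma_z$ be the set of products $ae_1\cdots e_mp^iq^j$ over all
walks from a parameter $a$ to $z$. It has finitely many points outside the unit
disc and is disjoint from $\Sigma_z^{-1}$. Form $D_z$ from the unit disc by
adding the discs of radius $\delta$ about those points and removing the
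reciprocals of their closures. For small $\delta$, the set $D_z$ contains the
open $\delta$-neighbourhood of $\Sigma_z$. Let $e$ be $p^iq^j$ times the weight
of an edge from $w$ to $z$, and suppose that $exy=1$ with
$x\in\overline{D}_w$, $y\in\overline{D}_z$. By symmetry we may assume
$\abs{x}>1$. Then $x$ is at distance at most $\delta$ from $\Sigma_w$, and
$e\Sigma_w\subset\Sigma_z$ gives $1/y=ex\in D_z$, which is impossible.
\end{proof}

Admissibility is an open condition, so our integrals are holomorphic in the
parameters wherever they are defined. It therefore suffices to prove each
identity when $p,q,t$ and the other parameters are generic, subject to the
stated balancing conditions. We assume this from now on.

\subsection{The Dixon transformation}

The following is \cite[Theorem 3.1]{Rains10}. The statement about poles, which
we need only in Section~\ref{Sec_AFLT}, is from Sections 3 and 10 of that
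paper.

\begin{theorem}[Rains]\label{Thm_Dixon}
Let $z$ and $w$ consist of $k$ and $m$ variables, and let $A$ be an alphabet of
$2k+2m+4$ letters with $\Pi(A)=(pq)^{m+1}$. Then
\begin{equation}\label{Eq_Dixon}
\int\Gamma(AZ)\dw(z)=\Gamma(\Alt A)\int\Gamma(chW/A)\dw(w).
\end{equation}
As a function of $A$, the left side is meromorphic with at most simple poles,
located at the zeros of $(\Alt A;p,q)_\infty$.
\end{theorem}

For $m=0$ the right side is $\Gamma(\Alt A)$. We call this case the Dixon
evaluation.

\section{Proof of Theorem~\ref{Thm_Selberg}}\label{Sec_proof}

\subsection{Three Dixon integrals}

For a two-letter alphabet $B$, put
\[
Q_B(z,y):=\Gamma(hZY,\,BZ,\,pqY/hB).
\]
The next three identities create a factor $Q$ at the first vertex, move it
along an edge, and remove it at the last vertex.

\begin{lemma}\label{Lem_three}
Let $z,y,w,x$ consist of $k,k-1,\ell,\ell-1$ variables, where $k,\ell\geq1$,
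and let $A=\{a,b\}$. If $B=\{a,t^{k-1}b\}$, then
\begin{equation}\label{Eq_open}
V(z)\Gamma(AZ)=\Gamma(t^k)\int\Gamma(haY,bY/h)\,Q_B(z,y)\dw(y).
\end{equation}
If $\Pi(cB)=t^{\ell-k-1}\Pi(A)$, then
\begin{multline}\label{Eq_exchange}
V(w)\int Q_B(z,y)E_A(z,w)\dw(z)\\
=\frac{\Gamma(\Pi(B),ctB/A)}{\Gamma(\Pi(A)/t)}\,
V(y)\int E_{A/h}(y,x)\,Q_{cB}(w,x)\dw(x).
\end{multline}
If $U$ has four letters and $t^{k-1}\Pi(B)\Pi(U)=pq$, then
\begin{equation}\label{Eq_close}
\int Q_B(z,y)\Gamma(UZ)\dw(z)=\Gamma(\Pi(B),\Alt U,BU)\,V(y)\Gamma(hUY).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eq_cancel}, the identities \eqref{Eq_open} and \eqref{Eq_close} are
the Dixon evaluations for the alphabets $hZ\cup\{b/h,pq/ht^{k-1}b\}$ and
$hY\cup B\cup U$.

For \eqref{Eq_exchange}, apply \eqref{Eq_Dixon} to the alphabet
$hY\cup B\cup(ct/A)\cup cW$, which has $2k+2\ell+2$ letters and product
$(pq)^{\ell}$. The transformed alphabet is $cY\cup(ch/B)\cup(A/h)\cup hW$,
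which is that of the integral over $x$. In the prefactor, pairs of letters from
the same part contribute
\[
\frac{V(y)\,\Gamma(\Pi(B))}{\Gamma(\Pi(A)/t)\,V(w)},
\]
and pairs from different parts contribute
\[
\Gamma(chYW)\cdot\Gamma(hBY,pqW/A)\cdot\Gamma(cthY/A,cBW)\cdot\Gamma(ctB/A).
\]
The first of these four factors is $1$. The second cancels the part of
$Q_B(z,y)E_A(z,w)$ that is free of $z$, and the third is the part of
$E_{A/h}(y,x)Q_{cB}(w,x)$ that is free of $x$.
\end{proof}

\subsection{The induction}\label{Sec_induction}

Write $I$ and $P$ for the left and right sides of Theorem~\ref{Thm_Selberg}.
With
\[
\Xi_r:=\{t^{i-1}t_{2r-1},\,t^{i-1}t_{2r}\}_{1\leq i\leq d_r},\qquad
U_r:=U\cup\{t/t_s\}_{2r<s\leq2n},
\]
we have
\begin{equation}\label{Eq_P}
P=\prod_{i=1}^{k_n}\Gamma(t^{i-1}\Alt U)\cdot\prod_{r=1}^n\Gamma(\Xi_rU_r)
\cdot\prod_{r=1}^n\prod_{i=1}^{d_r}\Gamma\big(t^i,t^{i-1}\Pi(A_r)\big).
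\end{equation}
We use induction on $n+k_n$. If $k_1=0$, then $I$ and $P$ reduce to their
$\A_{n-1}$ counterparts with parameters $t_3,\dots,t_{2n+4}$, or to $1$ if
$n=1$. So let $k_1\geq1$, and mark by a prime the quantities formed from
\begin{equation}\label{Eq_primes}
k_r':=k_r-1\quad(1\leq r\leq n),\qquad
t_j':=\begin{cases}t_j/h&\text{if $2\leq j\leq2n$},\\
ht_j&\text{otherwise}.\end{cases}
\end{equation}
These data again satisfy \eqref{Eq_balancing}.

Put $B_r:=c^{r-n}\{t_1,t^{k_1-1}t_2\}$. Then \eqref{Eq_balancing} says that
\[
\Pi(B_r)=t^{d_r-1}\Pi(A_r)\quad(1\leq r\leq n),\qquad
t^{k_n-1}\Pi(B_n)\Pi(U)=pq,
\]
which are the conditions needed in Lemma~\ref{Lem_three}. Let $y^{(r)}$ consist
of $k_r-1$ variables. Apply \eqref{Eq_open} to the factor
$V(z^{(1)})\Gamma(A_1Z_1)$ of $\DeltaS$, which introduces
$Q_{B_1}(z^{(1)},y^{(1)})$. For $r=1,\dots,n-1$ in turn, use
\eqref{Eq_exchange} to trade the integral over $z^{(r)}$ for one over
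$y^{(r+1)}$. Finally integrate out $z^{(n)}$ by \eqref{Eq_close}. What is left
is the density $\DeltaS'$ in the variables $y^{(1)},\dots,y^{(n)}$. Since
$ctB_{r-1}/A_r=B_n\{t/t_{2r-1},t/t_{2r}\}$, we obtain $I=KI'$ with
\begin{equation}\label{Eq_K}
K:=\Gamma(\Alt U)\cdot\Gamma(B_nU_1)\cdot\Gamma\big(t^{k_1},\Pi(B_1)\big)
\prod_{r=2}^n\frac{\Gamma(\Pi(B_r))}{\Gamma(\Pi(A_r)/t)}.
\end{equation}
On the other side, $U'=hU$ and $U_r'=hU_r$, while
\begin{equation}\label{Eq_Xi}
\begin{aligned}
\Xi_1'&=(\Xi_1\setminus B_n)/h,&\quad d_1'&=d_1-1,&\quad\Pi(A_1')&=\Pi(A_1),\\
\Xi_r'&=\Xi_r/h,& d_r'&=d_r,&\Pi(A_r')&=\Pi(A_r)/t\qquad(r\geq2).
\end{aligned}
\end{equation}
Hence the three factors of \eqref{Eq_P}, divided by their primed versions, are
the three factors of \eqref{Eq_K}. Thus $P=KP'$, and $I=P$ follows.

It remains to justify the changes in the order of integration. All integrands
above are carried by one graph, a ladder. Its rails $z^{(1)},\dots,z^{(n)}$ and
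$y^{(1)},\dots,y^{(n)}$ have edges of weight $c$, its $r$th rung joins
$z^{(r)}$ to $y^{(r)}$ with weight $h$, and each vertex has a loop of
weight $t$. The parameters at the ends of the $r$th rung are
\[
A_r,\ A_r',\ B_r;\qquad ct/A_{r+1},\ ct/A'_{r+1};\qquad pq/hB_r,
\]
with $U,hU$ in place of the middle group if $r=n$. Each is $t_j^{\pm1}$ times a
monomial in $c$ and $h$. Generically, a resonance must therefore join a
multiple of some $t_j$ with $j\leq2n$, on rung $r$ say, to a multiple of
$1/t_j$ on rung $s$. Take $c$, $h$ and $p/q$ as independent variables, so that
$p$ and $q$ have degree one in $c$. The first parameter has degree $r-n$ in
$c$, and the walk has degree at least $\abs{r-s}$. The second parameter either
lies in $pq/hB_s$ and has degree $n-s+2$, or lies in the middle group and has
degree $n-s$, in which case $r=s+1$. In both cases the total degree is at least
$2$, so there is no resonance. By Lemma~\ref{Lem_contours}, the whole
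calculation can be done on one admissible system of compact contours, where
Fubini's theorem applies. This proves Theorem~\ref{Thm_Selberg}.\qed

\section{Elliptic interpolation functions and Dixon averages}\label{Sec_interp}

\subsection{Elliptic interpolation functions}

Let $\Part^2$ be the set of bipartitions $\bla=(\lambda^{(1)},\lambda^{(2)})$,
ordered by componentwise inclusion, and let $\Part_k^2$ consist of those whose
components have at most $k$ parts. Put
\[
\xi_i(\bla):=p^{\lambda^{(1)}_i}q^{\lambda^{(2)}_i},\qquad
\spec{\bla}_k:=\big(t^{k-i}\xi_i(\bla)\big)_{1\leq i\leq k},\qquad
\chi(\bla):=\sum_i\lambda^{(1)}_i\lambda^{(2)}_i.
\]
With $\theta_p(x):=\prod_{i\geq0}(1-p^ix)(1-p^{i+1}/x)$, define
\begin{gather*}
C^0_{\bla}(x):=\prod_{(i,j)\in\lambda^{(1)}}\theta_q(p^{j-1}t^{1-i}x)
\prod_{(i,j)\in\lambda^{(2)}}\theta_p(q^{j-1}t^{1-i}x),\\
\Delta^0_{\bla}(a\vert B):=\prod_{b\in B}
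\frac{C^0_{\bla}(b)}{C^0_{\bla}(pqa/b)}.
\end{gather*}
The relation $\Gamma(qx)=\theta_p(x)\Gamma(x)$, its counterpart with $p$ and
$q$ interchanged, and $\theta_p(px)=-\theta_p(x)/x$ give, for
$\bla\in\Part_m^2$,
\begin{equation}\label{Eq_GD}
\prod_{i=1}^m\frac{\Gamma\big(at^{1-i}\xi_i(\bla),bt^{i-1}/\xi_i(\bla)\big)}
{\Gamma(at^{1-i},bt^{i-1})}
=\Big(\frac{pq}{ab}\Big)^{\chi(\bla)}\Delta^0_{\bla}(a/b\vert a).
\end{equation}

We use the interpolation functions $\Ri_{\bla}(z;a,b)$ and binomial
coefficients $\ebin{\bmu}{\bnu}_{[a,b]}$ of \cite{CG06,Rains06,Rains10},
normalised as in \cite{Rains12}. The latter vanish unless
$\bnu\subseteq\bmu$, and are regular at $b=1$ and $b=t$. For an alphabet $S$
put
\[
\Phi_{\bnu}[S;b]:=\Delta^0_{\bnu}(pq/b^2\vert pq/bS)
=\prod_{s\in S}\frac{C^0_{\bnu}(pq/bs)}{C^0_{\bnu}(pqs/b)},
\]
and note that a pair of letters $s,1/s$ may be added or removed freely. If $S$
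has an odd number of letters and $a=\Pi(S)$, put
\begin{equation}\label{Eq_L}
L_{\bmu}[S;b]:=\sum_{\bnu}\ebin{\bmu}{\bnu}_{[a/b,ab/pq]}\Phi_{\bnu}[S;b].
\end{equation}
For $S=\{s_0,\dots,s_{2m}\}$ this is the skew interpolation function
$\Ri_{\bmu/\bzero}([s_1,\dots,s_{2m}];a,b)$ of \cite[Section 2]{Rains12}.

We need five standard facts. In the first four, $z=(z_1,\dots,z_k)$ and
$\bla,\bnu\in\Part_k^2$.
\begin{enumerate}
\item[(R1)] $\Ri_{\bla}(a\spec{\bnu}_k;a,b)$ is zero unless
$\bla\subseteq\bnu$, and is nonzero for $\bnu=\bla$.
\item[(R2)] $\Ri_{\bla}(v\spec{\bzero}_k;a,b)
=\Delta^0_{\bla}(t^{k-1}a/b\vert t^{k-1}av,a/v)$.
\item[(R3)] Let $\xi=\xi_k(\bla)$, and define $\bar{\bla}\in\Part_{k-1}^2$ by
$\xi_i(\bar{\bla})=\xi_i(\bla)/\xi$ for $i\leq k$. Then
$\Gamma(aZ,bZ)\Ri_{\bla}(z;a,b)$ and
$\Gamma(\xi aZ,bZ/\xi)\Ri_{\bar{\bla}}(z;\xi a,b/\xi)$ agree up to a factor
independent of $z$.
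\item[(R4)] $L_{\bla}[hZ,a/h;hb]
=\Delta^0_{\bla}(t^{k-1}a/b\vert t^k)\Ri_{\bla}(z;a,b)$. If $t^kab=pq$, then
$\Ri_{\bla}(z;a,b)=\Phi_{\bla}[hZ;hb]$.
\item[(R5)] $\ebin{\bnu}{\bzero}_{[a,b]}=\Delta^0_{\bnu}(a\vert b)$. If $B$ has
two letters and $b^2f\,\Pi(B)=apq$, then
\[
\sum_{\bnu}\ebin{\bmu}{\bnu}_{[a,b]}\Delta^0_{\bnu}(a/b\vert B)
\ebin{\bnu}{\bka}_{[a/b,f]}
=\frac{\Delta^0_{\bmu}(a\vert bB)}{\Delta^0_{\bka}(a/bf\vert bB)}
\ebin{\bmu}{\bka}_{[a,bf]}.
\]
\end{enumerate}
For (R1)--(R3) see \cite[Section 3]{Rains06}; (R3) combines the rule for
removing full columns with the quasi-periodicity in $a$ and $b$. For (R4) see
\cite[Theorem 2.5]{Rains12} and \cite[Proposition 3.9]{Rains06}. The sum in
(R5) is the Jackson summation \cite[Theorem 4.1]{Rains06}. Its case
$\bka=\bzero$ reads
\begin{equation}\label{Eq_L3}
L_{\bmu}[S;b]=\Delta^0_{\bmu}\big(\Pi(S)/b\,\vert\Alt S\big)
\qquad\text{if $S$ has three letters}.
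\end{equation}
For $\bla\in\Part_k^2$, let $\mathcal{F}_{\bla}(z;b)$ be the span of the
$\Phi_{\bnu}[hZ;hb]$ with $\bnu\subseteq\bla$. The functions
$\Ri_{\bnu}(z;a,b)$ with $\bnu\subseteq\bla$ lie in this space by (R4), and are
linearly independent by (R1). So both families are bases.

The function $\Phi_{\bnu}$ can be absorbed into a Dixon integrand. For
$\bnu\in\Part_m^2$ define
\[
\alpha_j:=\frac{pq\,\xi_j(\bnu)}{bt^j},\qquad
\beta_j:=\frac{bt^j}{\xi_{j+1}(\bnu)},\qquad
T_{\bnu}:=\{\beta_0,\alpha_1,\beta_1,\dots,\alpha_m,\beta_m\},
\]
so that $\Pi(T_{\bnu})=(pq)^mb$. By \eqref{Eq_GD},
\begin{equation}\label{Eq_g}
g_{\bnu}(s;b):=\prod_{j=1}^m\Gamma\Big(\frac{bt^{j-1}}{\xi_j(\bnu)s},
\frac{pq\,\xi_j(\bnu)}{bt^{j-1}s}\Big)
=s^{2\chi(\bnu)}\Phi_{\bnu}[s;b]\,g_{\bzero}(s;b),
\end{equation}
where $g_{\bzero}(s;b)=\prod_{j=1}^m\Gamma(bt^{j-1}/s)/\Gamma(bt^{j-1}s)$.
Therefore
\begin{equation}\label{Eq_sT}
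\Gamma(sT_{\bnu})=\Gamma(bt^ms)\,g_{\bnu}(h/s;hb)
=(h/s)^{2\chi(\bnu)}\,\frac{\Gamma(bs)\,\Phi_{\bnu}[h/s;hb]}{g_{\bzero}(s;tb)},
\end{equation}
and the product over $s\in Z$ gives
\begin{equation}\label{Eq_ZT}
\Gamma(T_{\bnu}Z)=t^{2k\chi(\bnu)}\,\Gamma(bZ)\,\Phi_{\bnu}[hZ;hb].
\end{equation}
For $j\geq1$ we have $\alpha_j\beta_j=pq\,\xi_j(\bnu)/\xi_{j+1}(\bnu)$, so
$\Gamma(\alpha_jZ,\beta_jZ)$ is holomorphic. Multiplying $\Gamma(bZ)$ by
$\Ri_{\bmu}(z;a,b)$ or by $L_{\bmu}[hZ,\dots;hb]$ thus affects the contours
only by replacing the parameter $b$ with $b/\xi_1(\bmu)$.

\subsection{Two Dixon averages}

For an alphabet $A$ of $2k+4$ letters with $\Pi(A)=pq$, define
\[
\spec{f}_A:=\frac{1}{\Gamma(\Alt A)}\int f(z)\,\Gamma(AZ)\dw(z),
\qquad z=(z_1,\dots,z_k),
\]
so that $\spec{1}_A=1$.

\begin{proposition}\label{Prop_averages}
\textup{(i)} Let $x=(x_1,\dots,x_{k+1})$, $\bla\in\Part_k^2$ and
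$t^{k+1}ub=pq$. Then
\begin{equation}\label{Eq_raise}
\big\langle\Ri_{\bla}(z;ha,b)\big\rangle_{hX,u,b}=\Ri_{\bla}(x;a,hb).
\end{equation}
\textup{(ii)} Let $S$ and $B$ have $2k+1$ and $2$ letters, with
$\Pi(S)\Pi(B)b=pq$, and put $\sigma:=\Pi(S)/t$. Then, for $\bmu\in\Part^2$,
\begin{equation}\label{Eq_lower}
\big\langle L_{\bmu}[hZ,S/h;hb]\big\rangle_{S,B,b}
=\Delta^0_{\bmu}(\sigma/b\vert\sigma B)\,L_{\bmu}[S;tb].
\end{equation}
\end{proposition}

Part (i) is Rains' integral representation of the interpolation functions
\cite{Rains10}. We include its proof, which takes only a few lines on the way
to (ii). The idea of degenerating one side of \eqref{Eq_Dixon} to a finite sum
is taken from \cite[Section 7]{Rains10}. We will only need to know where that
sum is supported.

\begin{lemma}\label{Lem_pinch}
Let $\gamma_1,\delta_1,\dots,\gamma_m,\delta_m$ and an alphabet $A$ depend
holomorphically on $\epsilon\in\mathbb{C}^m$ near $0$, with
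$\gamma_j\delta_j=\exp(\epsilon_j)p^{-l_j}q^{-l_j'}$ for integers
$l_j,l_j'\geq0$. Assume that at $\epsilon=0$ only the pairs
$(\gamma_j,\delta_j)$ resonate, and that no $\gamma_j$ is congruent to another
of these parameters modulo $p^{\mathbb{Z}}q^{\mathbb{Z}}$. Let $G(w)$ be
invariant under permutations and inversions of $w_1,\dots,w_m$, with
$(AW;p,q)_\infty G(w)$ holomorphic in $(w,\epsilon)$. Then the constant term in
$\epsilon$ of
\[
\int G(w)\prod_{j=1}^m
\frac{\Gamma(\gamma_jW,\delta_jW)}{\Gamma(\gamma_j\delta_j)}\dw(w)
\]
is a linear combination, with coefficients independent of $G$, of the values of
$G$ at $\epsilon=0$ and
\[
w_j\in\Omega_j:=\{\gamma_jp^iq^{i'}:0\leq i\leq l_j,\ 0\leq i'\leq l_j'\}
\qquad(1\leq j\leq m).
\]
\end{lemma}

\begin{proof}
Move the contour across the simple poles in the sets $\Omega_j$ and their
reciprocals. The new contour is not pinched at $\epsilon=0$. In a residue at
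$w_i\in\Omega_j$, the only factor singular at $\epsilon=0$ is
$\Gamma(\delta_jw_i)$, which has a simple pole along $\epsilon_j=0$. The
reciprocal point contributes equally, and $1/\Gamma(\gamma_j\delta_j)$ has a
simple zero along $\epsilon_j=0$. A term with $n_j$ residues taken in
$\Omega_j^{\pm1}$ is therefore $\prod_j\epsilon_j^{1-n_j}$ times a holomorphic
function. Its constant term vanishes unless every $n_j\geq1$. As there are only
$m$ variables, this forces $n_1=\dots=n_m=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_averages}]
We first show that, if $S$ has $2k+3$ letters and $\Pi(S)b=pq$, then
\begin{equation}\label{Eq_M}
\big\langle\Phi_{\bnu}[hZ,S/h;hb]\big\rangle_{S,b}
=\sum_{\bka\subseteq\bnu}M_{\bnu\bka}\,\Phi_{\bka}[S;tb],
\end{equation}
with coefficients $M_{\bnu\bka}$ independent of $k$ and $S$. Apply
\eqref{Eq_Dixon} to $S\cup T_{\bnu}$, after multiplying $\beta_j$ by
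$\exp(-\epsilon_j)$ for $j\geq1$ and adjusting $\beta_0$ to keep the product
fixed. The left side is holomorphic at $\epsilon=0$. On the right,
Lemma~\ref{Lem_pinch} applies with
$(\gamma_j,\delta_j)=(ch/\alpha_j,ch/\beta_j)$, because the prefactor contains
$\Gamma(\alpha_j\beta_j)=1/\Gamma(\gamma_j\delta_j)$. The points of the lemma
are $w_j=bt^j/ch\,\xi_j(\bka)$, where $\bka$ interlaces $\bnu$. At such a point
$\Gamma(chW/s)=g_{\bka}(s;tb)$. Hence
\[
\int\Gamma(SZ,T_{\bnu}Z)\dw(z)=\Gamma(\Alt S,ST_{\bnu})
\sum_{\bka\subseteq\bnu}N_{\bnu\bka}\prod_{s\in S}g_{\bka}(s;tb),
\]
with $N_{\bnu\bka}$ independent of $k$ and $S$. Substituting
\eqref{Eq_g}--\eqref{Eq_ZT} gives \eqref{Eq_M}, with
$M_{\bnu\bka}=t^{3\chi(\bnu)}(pq/b)^{2\chi(\bka)-2\chi(\bnu)}N_{\bnu\bka}$.

(i) Take $S=hX\cup\{u\}$. For $\bnu\in\Part_k^2$, the factor
\begin{equation}\label{Eq_const}
\Phi_{\bnu}[S/h;hb]=\Phi_{\bnu}[u/h;hb]=\Delta^0_{\bnu}(pq/tb^2\vert t^{k+1})
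\end{equation}
is nonzero and independent of $x$. By \eqref{Eq_M}, the left side $F(x)$ of
\eqref{Eq_raise} therefore lies in $\mathcal{F}_{\bla}(x;hb)$. Let $x$ tend to
$v\spec{\bnu}_{k+1}$ and apply Lemma~\ref{Lem_pinch} with
$(\gamma_j,\delta_j)=(hx_{j+1},h/x_j)$. This shows that
$F(v\spec{\bnu}_{k+1})$ is a linear combination of the values
$\Ri_{\bla}(hv\spec{\bka}_k;ha,b)$ with $\bka\subseteq\bnu$. For $v=a$ and
$\bnu\subsetneq\bla$ these all vanish, so by (R1) the function $F$ is a
multiple of $\Ri_{\bla}(x;a,hb)$. For $\bnu=\bzero$ there is a single term, and
its coefficient is $1$ because $\spec{1}=1$. By (R2), the multiple is $1$.

(ii) To find $M_{\bnu\bka}$, choose $k$ with $\bnu\in\Part_k^2$. Put
$\bla=\bnu$ and $a=hu$ in \eqref{Eq_raise}, and multiply by \eqref{Eq_const}.
By the two parts of (R4), for $S=hX\cup\{u\}$,
\[
\big\langle\Phi_{\bnu}[hZ,S/h;hb]\big\rangle_{S,b}=L_{\bnu}[S;tb]
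=\sum_{\bka}\ebin{\bnu}{\bka}_{[pq/tb^2,t]}\Phi_{\bka}[S;tb].
\]
The functions $\Phi_{\bka}[S;tb]
=\Delta^0_{\bka}(pq/t^2b^2\vert t^k)\,\Phi_{\bka}[hX;tb]$ of $x$ are linearly
independent, so
\[
M_{\bnu\bka}=\ebin{\bnu}{\bka}_{[pq/tb^2,t]}.
\]
Now let $k$, $S$ and $B$ be as in (ii). Expand the left side of
\eqref{Eq_lower} by \eqref{Eq_L}, insert the mutually cancelling letters $h/B$
and $B/h$, and apply \eqref{Eq_M} to $S\cup B$. The result is
\[
\sum_{\bka}\sum_{\bnu}\ebin{\bmu}{\bnu}_{[\sigma/b,1/\Pi(B)]}
\Delta^0_{\bnu}(pq/tb^2\vert pqB/tb)\ebin{\bnu}{\bka}_{[pq/tb^2,t]}
\Phi_{\bka}[S,B;tb].
\]
Since $\sigma B=pq/tbB$, summing over $\bnu$ by (R5) gives
\[
\sum_{\bka}\frac{\Delta^0_{\bmu}(\sigma/b\vert\sigma B)}{\Phi_{\bka}[B;tb]}
\ebin{\bmu}{\bka}_{[\sigma/b,t/\Pi(B)]}\Phi_{\bka}[S,B;tb]
=\Delta^0_{\bmu}(\sigma/b\vert\sigma B)\,L_{\bmu}[S;tb].\qedhere
\]
\end{proof}

\section{The elliptic $\A_n$ AFLT integral}\label{Sec_AFLT}

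\subsection{Statement}

Alba, Fateev, Litvinov and Tarnopolsky \cite{AFLT11} evaluated the Selberg
average of a product of two Jack polynomials, one with a plethystically shifted
argument. Elliptic and $\A_n$ versions were found in \cite{ARW21} and combined
in \cite{ARW23}. There the shifted polynomial becomes the hybrid interpolation
function, which for $z=(z_1,\dots,z_k)$ is
\[
\Ri_{\bmu}(z;v_1,v_2;a,b):=
\frac{L_{\bmu}[hZ,hv_1,hv_2,a/h^3v_1v_2;hb]}
{\Delta^0_{\bmu}(t^{k-1}a/b\vert t^{k+1}v_1v_2)}.
\]
Write $\spec{f}_{\mathrm{S}}:=\int f\DeltaS\big/\int\DeltaS$. The contours must
now also enclose the uncancelled sequences of poles of the two interpolation
functions that tend to zero. By \eqref{Eq_ZT}, this amounts to replacing $t_2$
and $t_{2n+4}$ by $t_2/\xi_1(\bla)$ and $t_{2n+4}/\xi_1(\bmu)$ in the
conditions on the contours.

\begin{theorem}[{\cite[Theorem 4.1]{ARW23}}]\label{Thm_AFLT}
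In the setting of Theorem~\ref{Thm_Selberg}, put
$\tau:=t_{2n+1}t_{2n+2}t_{2n+3}/t^2$, $\sigma:=t^{k_n}\tau$ and
$u:=t_{2n+4}$. For $\bla\in\Part_{k_1}^2$ and $\bmu\in\Part^2$,
\begin{align*}
&\Big\langle\Ri_{\bla}\big(z^{(1)};c^{1-n}t_1,c^{1-n}t_2\big)\,
\Ri_{\bmu}\big(z^{(n)};t_{2n+2}/t,t_{2n+3}/t;t\tau,u\big)
\Big\rangle_{\mathrm{S}}\\
&\quad=\prod_{r=3}^{2n}\Delta^0_{\bla}(t^{k_1-1}t_1/t_2\vert t^{k_1}t_1/t_r)
\prod_{r=2n+1}^{2n+4}\Delta^0_{\bla}(t^{k_1-1}t_1/t_2\vert t^{k_1-1}t_1t_r)\\
&\qquad\times
\prod_{r=2n+2}^{2n+3}\Delta^0_{\bmu}(\sigma/u\vert t^{k_n-1}t_{2n+1}t_r)
\cdot\frac{\Delta^0_{\bmu}(\sigma/u\vert\sigma t_1\spec{\bla}_{k_1})}
{\Delta^0_{\bmu}(\sigma/u\vert t\sigma t_1\spec{\bla}_{k_1})}
\prod_{r=2}^n\frac{\Delta^0_{\bmu}(\sigma/u\vert\sigma t_{2r-1})}
{\Delta^0_{\bmu}(\sigma/u\vert t^{d_r}\sigma t_{2r-1})}.
\end{align*}
\end{theorem}

The elliptic $\A_n$ Kadell and Hua--Kadell integrals of \cite{ARW23} are the
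cases $\bmu=\bzero$ and $t_{2n+2}t_{2n+3}=t$.

\subsection{Proof of Theorem~\ref{Thm_AFLT}}

We first restate the theorem in the shape of \eqref{Eq_P}. Put
$U^\circ:=\{t_{2n+1},t_{2n+2},t_{2n+3}\}$ and
\[
\hat{R}_{\bla}(z;a,b):=(pq/ab)^{2\chi(\bla)}\,\Gamma(aZ,bZ)\,\Ri_{\bla}(z;a,b).
\]
With $(a,b):=c^{1-n}(t_1,t_2)$, let
\[
I_{\bla,\bmu}:=\int\hat{R}_{\bla}\big(z^{(1)};a,b\big)\,
L_{\bmu}[hZ_n,U^\circ/h;hu]\,\frac{\DeltaS}{\Gamma(A_1Z_1)}.
\]
Extend the definition of $\Xi_1$ to
\[
\Xi_1:=\big\{t^{k_1-i}\xi_i(\bla)t_1,\
t^{i-1}t_2/\xi_i(\bla)\big\}_{1\leq i\leq k_1},
\]
and let $P_{\bla}$ be \eqref{Eq_P} with this $\Xi_1$. We claim that
\begin{equation}\label{Eq_claim}
I_{\bla,\bmu}=P_{\bla}\,\Delta^0_{\bmu}\big(\sigma/u\,\big\vert\,
t^{k_n-1}\Alt U^\circ,\sigma\Xi_1,\dots,\sigma\Xi_n\big).
\end{equation}

To see that this is the theorem, put $\zeta:=t^{k_1-1}t_1t_2$. By
\eqref{Eq_GD},
\[
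\frac{P_{\bla}}{P}=\prod_{v\in U_1}\Big(\frac{pq}{\zeta v^2}\Big)^{\chi(\bla)}
\Delta^0_{\bla}(t^{k_1-1}t_1/t_2\vert t^{k_1-1}t_1v).
\]
The alphabet $U_1$ has $2n+2$ letters, with product $pq\,t^{n-k_1}/\zeta^n$ by
\eqref{Eq_balancing}. The monomials therefore multiply to
$(pq/ab)^{2\chi(\bla)}$, the factor in $\hat{R}_{\bla}$. Next, the letter
$t^{k_n-1}t_{2n+2}t_{2n+3}$ in \eqref{Eq_claim} accounts for the denominator of
the hybrid function. Finally, $\Xi_r$ consists of pairs
$\{\alpha,\zeta/\alpha\}$, where $\alpha$ runs over $t_1\spec{\bla}_{k_1}$ if
$r=1$ and over $t_{2r-1}\spec{\bzero}_{d_r}$ otherwise. As
$t\sigma\zeta u=pq$,
\[
\Delta^0_{\bmu}(\sigma/u\vert\sigma\alpha,\sigma\zeta/\alpha)
=\frac{\Delta^0_{\bmu}(\sigma/u\vert\sigma\alpha)}
{\Delta^0_{\bmu}(\sigma/u\vert t\sigma\alpha)},
\]
and for $r\geq2$ the product over $\alpha$ telescopes. This gives the remaining
factors in the theorem.

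We prove \eqref{Eq_claim} by the induction of Section~\ref{Sec_induction}. If
$k_1=0$, it is the claim for $\A_{n-1}$ with $\bla=\bzero$, or \eqref{Eq_L3} if
$n=1$. Let $k_1\geq1$, and write $z=z^{(1)}$ and $y=y^{(1)}$. By (R2) and
\eqref{Eq_GD},
\[
\hat{R}_{\bla}(v\spec{\bzero}_{k_1};a,b)
=\Gamma\big(c^{1-n}v\,\Xi_1,\,c^{1-n}t^{1-k_1}\Xi_1/v\big).
\]
The substitution $(\bla,t_1,t_2)\mapsto(\bar{\bla},\xi t_1,t_2/\xi)$ of (R3)
preserves $\Xi_1$, and hence preserves $\hat{R}_{\bla}(z;a,b)$ exactly. It thus
changes neither side of \eqref{Eq_claim}, and we may assume that
$\bla\in\Part^2_{k_1-1}$.

Now repeat the derivation of $I=KI'$. By \eqref{Eq_raise} with
$(k,b)\mapsto(k_1-1,b/h)$, the first step \eqref{Eq_open} becomes
\begin{equation}\label{Eq_open2}
V(z)\hat{R}_{\bla}(z;a,b)=\Gamma(t^{k_1})
\int\hat{R}_{\bla}(y;ha,b/h)\,Q_{B_1}(z,y)\dw(y).
\end{equation}
The steps \eqref{Eq_exchange} are unchanged. In the last step \eqref{Eq_close}
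we use \eqref{Eq_lower} with $(S,B,b)\mapsto(hY_n\cup U^\circ,B_n,u)$. This
replaces $L_{\bmu}[hZ_n,U^\circ/h;hu]$ by
\[
\Delta^0_{\bmu}(\sigma/u\vert\sigma B_n)\,L_{\bmu}[hY_n,U^\circ;tu].
\]
The two new insertions are those belonging to the primed data
\eqref{Eq_primes}, so
\begin{equation}\label{Eq_rec}
I_{\bla,\bmu}=K\,\Delta^0_{\bmu}(\sigma/u\vert\sigma B_n)\,I'_{\bla,\bmu}.
\end{equation}
The relations \eqref{Eq_Xi} still hold, so $P_{\bla}=KP'_{\bla}$. Moreover
$\sigma'=h\sigma$ and $u'=hu$, while $t^{k_n-1}\Alt U^\circ$ is unchanged.
Hence the right side of \eqref{Eq_claim} also satisfies \eqref{Eq_rec}.

It remains to check the contours used for \eqref{Eq_rec}. The new parameters
$u/\xi_1(\bmu)$ and $hu/\xi_1(\bmu)$ on the last rung are harmless, since no
parameter involves $1/u$. However, the parameter $b/h\xi_1(\bla)$ at $y$ may
resonate with $pq/hB_r$. To avoid this, let $F_\eta(z)$ be the right side of
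\eqref{Eq_open2} with $\hat{R}_{\bla}(y;\eta ha,b/\eta h)$ in the integrand and
$B_1$ unchanged. Let $I(\eta)$ be $I_{\bla,\bmu}$ with $F_\eta$ in place of
$F_1=V\hat{R}_{\bla}$. For generic $\eta$ the ladder has no resonance. Our
calculation then shows that $I(\eta)$ equals the right side of \eqref{Eq_rec},
with $I'_{\bla,\bmu}$ evaluated at $(\eta t_1',t_2'/\eta)$. That expression is
continuous at $\eta=1$, so we need only show that $I(\eta)$ is too.

By (R4) and \eqref{Eq_ZT}, $F_\eta(z)/\Gamma(B_1Z)$ is a linear combination of
balanced Dixon integrals, so its poles are simple by Theorem~\ref{Thm_Dixon}.
They occur only where the contour of $y$ is pinched, and for $\eta$ near $1$
they are therefore among the zeros of
\[
\big(t\Alt Z,\ pqZ/B_1,\ \eta taZ,\ bZ/\eta\xi_1(\bla);p,q\big)_\infty.
\]
Those coming from $pqZ/B_1$ are cancelled by the zeros of $\Gamma(B_1Z)$.
Viewed as an integral over $z^{(1)},\dots,z^{(n)}$, the function $I(\eta)$ thus
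has no parameter involving $1/t_1$ or $1/t_2$, and no resonance even at
$\eta=1$. By Lemma~\ref{Lem_contours} it can be computed on fixed contours for
all $\eta$ near $1$. This proves \eqref{Eq_rec}, and with it
Theorem~\ref{Thm_AFLT}.\qed

\end{document}
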